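# Surface and Corner Free Energies for Two-Color Fully Packed Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the surface and corner free energies of the two-color fully packed loop model on the square lattice, with loop weight $n=q+q^{-1}$ and U-turns along the boundary. Vernier and Jacobsen [VJ] expanded these quantities to order $q^{22}$ and conjectured that their exponentials are infinite products with periodic exponents. We prove such product formulas to all orders in $q$, and we show that they give the asymptotics of the partition function for all sufficiently large $n$.

The result holds on rectilinear polygons, so it also gives the free energy of a reentrant corner. The proof expresses the exterior of a hole in the lattice as a trace of vertex operators for quantum affine $\mathfrak{sl}_4$. Each corner of the hole then contributes a matrix element between two boundary states.

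## 1. Introduction

The free energy of a lattice model on a large rectangle has a bulk term, a surface term, and a constant term that comes from the corners. For a solvable model, the first two can be read from the largest eigenvalue of a transfer matrix (see Baxter [B1, B3]). The corner term depends on the eigenvector, and it is known in few cases.

Interest in this term goes back to Cardy and Peschel [CP], who predicted that its divergence at a critical point measures the central charge. Jacobsen [J] later noticed a product structure in its series expansion for colorings of the triangular lattice. Vernier and Jacobsen [VJ] found the same structure in Ising and Potts models, and in the two-color fully packed loop model FPL², which describes four-colorings of edges [KH] and compact polymers [JK]. For FPL² they computed the three free energies to order $q^{22}$. They conjectured that each exponential is, up to an elementary factor, a product $\prod_k(1-q^k)^{\alpha_k}$ with periodic exponents, the period of the boundary terms being twice that of the bulk term. This leaves three questions:

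1. Do the products persist to all orders?
2. Do the series describe the actual limit of large rectangles?
3. What is the contribution of a corner that is not a right angle?

Baxter derived the conjectured products for the ordered square-lattice Ising model by the spinor method [B2]. For the self-dual Potts model he derived the surface term but not the corner term [B3]. For FPL², Dei Cont and Nienhuis [DN] obtained the bulk term by the Bethe ansatz, and Jacobsen and Zinn-Justin [JZ] traced the solvability to quantum affine $\mathfrak{sl}_4$. We know of no earlier derivation of either boundary term.

Here we answer Question 1 for FPL². For example, the four corners of a rectangle contribute the factor
$$\prod_{k\ge1}\frac{1}{(1-q^{8k-6})^5(1-q^{8k-4})(1-q^{8k-2})(1-q^{16k-4})^4}.$$
We answer Question 3 for the other angle that occurs on this lattice, $3\pi/2$. We answer Question 2 for all sufficiently large $n$, but not for every $n>2$.

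Our tools come from the vertex operator method [JM], in the form given by Koyama [Ko]. Boundary states were introduced into this method in [JKKKM], and the ones we need were constructed by Furutsu and Kojima [FK]. The closest earlier use of their overlaps is Weston's formula for the bipartite fidelity of the XXZ chain [W]. That literature takes as a hypothesis that the operators represent infinite pieces of lattice. We do not assume this. We prove exact identities on finite regions and control the limit by estimates from crystal bases.

Section 2 defines the model and states the main result, Theorem 1. Section 3 shows that the free energies exist. Section 4 collects the facts we need about vertex operators, and Section 5 connects these operators to the Boltzmann weights. Section 6 treats the boundary state. Section 7 completes the proof, and Section 8 lists open questions. Two oscillator computations are placed in the Appendix.

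## 2. The Partition Function $Z$

A **tile** is a unit square with corners in $\mathbb Z^2$, and its four sides are **links**. A **block** is a square of side $2$ with corners in $(2\mathbb Z)^2$. A **polygon** is a union $P$ of blocks that is homeomorphic to a closed disc.

Put a vertex at the center of each tile of $P$, and join the vertices of any two tiles that share a link. Each side of a block that lies in $\partial P$ borders two tiles. Join their vertices by one more edge, called a **bend**, which makes a U-turn just outside $P$. The resulting graph is planar, bipartite, and $4$-regular. For a rectangle of $M\times N$ blocks it is the lattice of [VJ].

A **state** colors the edges black and red, with two edges of each color at every vertex. Each color forms disjoint loops, and the **partition function** is
$$Z(P)=\sum_{\text{states}}n^{\#\text{black loops}+\#\text{red loops}}.$$

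Let $|P|$ be the number of tiles and $\ell(P)$ the number of bends. Let $k_+(P)$ and $k_-(P)$ count the corners with interior angles $\pi/2$ and $3\pi/2$. We call $P$ **$L$-regular** if any two nonadjacent sides are at distance at least $L$ in the maximum norm. Throughout,
$$n=q+q^{-1},\qquad t=q^{1/2},\qquad p=q^2,\qquad (x;y)_\infty=\prod_{k\ge0}(1-xy^k),\qquad E_j=(p^j;p^8)_\infty .$$
Define
$$\kappa=\frac{E_2E_3E_6E_7}{E_1E_4E_5E_8},\qquad \lambda=(1-p)\frac{E_2E_3E_7^3}{E_1^2E_5^2E_6},\qquad \chi=\frac1{E_1E_2E_3E_5E_6E_7},\qquad C_+=\frac{\chi^{1/4}}{E_1E_5E_6},$$
$$C_-=\chi^{-1/4}\exp\sum_{m\ge1}\frac1{m(1+p^{2m})}\left(\frac{p^{4m}}{(1+p^{4m})(1-p^{6m})}-\frac{p^{2m}}{1-p^{3m}}\right).$$

**Theorem 1.** *Let $m\ge1$, and let $P$ be a $10m$-regular polygon. Then*
$$Z(P)=2\,q^{-(|P|+\ell(P))/2}\,\kappa^{|P|}\,\lambda^{\ell(P)}\,C_+^{k_+(P)}\,C_-^{k_-(P)}\,e^{\mathcal E},$$
*where $\mathcal E$ is a power series in $t$ divisible by $t^m$. There are absolute constants $C,t_0>0$ such that $|\mathcal E|\le C|P|(t/t_0)^m$ for $0<t<t_0$.*

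For a rectangle, write $Z\approx2\exp(MNf_{\rm b}+(M+N)f_{\rm s}+f_{\rm c})$, where the factor $2$ counts the ground states. Then
$$e^{f_{\rm b}}=q^{-2}\kappa^4,\qquad e^{f_{\rm s}}=q^{-1}\lambda^2,\qquad e^{f_{\rm c}}=C_+^4 .$$
In the variable $q$, the exponents have periods $8$, $16$, and $16$. The bulk term is the one computed in [DN]. The new content lies in $\lambda$ and $C_\pm$.

**Remark.** Here are two checks.

**(a)** Put $\mathcal N=2MN+M+N$. The theorem gives $Z=2n^{\mathcal N}(1+(\mathcal N+5)n^{-2}+\cdots)$. Exchanging the colors around an alternating $4$-cycle of a ground state removes two loops, and there are $(M+2)(N+2)+(M-1)(N-1)=\mathcal N+5$ such cycles.

**(b)** If $p=e^{-\epsilon}$ and $\epsilon\to0$, then $\log C_\pm\sim\frac{\pi^2}{16\epsilon}\left(\frac\pi\alpha-\frac\alpha\pi\right)$, where $\alpha$ is the angle of the corner. This is the angular dependence predicted in [CP].

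We first make the weights local. Give a point of $\mathbb Z^2$ the **height** $0,1,2,3\in\mathbb Z/4$ according as it is congruent to $(0,0),(1,0),(1,1),(0,1)$ modulo $2$. A **coloring** assigns an element of $\mathbb Z/4$ to every link. The **ground coloring** $\mathfrak c_0$ assigns $i$ to each link joining heights $i$ and $i+1$.

Put $w(a_0,a_1,a_2,a_3)=0$ unless the four colors are distinct, and in that case put
$$w(a_0,a_1,a_2,a_3)=t^{k-1},\qquad 4k=\sum_{j\in\mathbb Z/4}\big((a_{j+1}-a_j)\bmod 4\big).$$
Thus $k$ is the number of cyclic descents. The function $w$ is unchanged by rotating its arguments, by adding a constant to them, and by reversing them while replacing each $a$ by $3-a$.

A tile has weight $w(a_0,a_1,a_2,a_3)$, where $a_i$ is the color of its link of ground color $i$. The two links crossed by a bend have the same ground color. The bend has weight $0$ if their colors differ. Otherwise it has weight $1$ if their color has the parity of the ground color, and weight $t^2$ if not. Let $\widetilde Z(P)$ be the sum, over all colorings, of the product of these weights.

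**Lemma 1.** $Z(P)=t^{-|P|-\ell(P)}\widetilde Z(P)$.

*Proof.* Orient each loop in both ways, and give a counterclockwise turn through the angle $\theta$ the weight $t^{\theta/\pi}$. Each loop then has total weight $t^2+t^{-2}=n$.

Call a tile even if its heights increase counterclockwise. Color a black edge $0$ if it points toward an even tile and $1$ otherwise. Use $2$ and $3$ in the same way for red edges. This identifies oriented states with colorings of nonzero weight.

At a tile with colors in the cyclic order $0123$, both loops turn right. For the order $0321$ both turn left, and for the other four orders the turns cancel. So the tile contributes $t^{-1}w$. In $\mathfrak c_0$ every bend is traversed clockwise, and the direction of a bend depends only on the parity of its color. So a bend contributes $t^{-1}$ times its weight. ∎

The proof of Theorem 1 has four steps:

1. Show that $\log\widetilde Z$ is a sum of local terms, and that the same terms appear around a hole.
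2. Find a boundary condition for which the partition function of a region with a hole is a trace of operators.
3. Find the dominant eigenvector of the operator attached to a bend.
4. Evaluate the trace for a rectangular hole and for an L-shaped hole.

## 3. Locality of the Free Energy

Let $\Omega$ be a polygon in the interior of a rectangular polygon $Q$. On $Q\setminus\Omega$ we use the same weights, with bends along $\partial\Omega$ only. Write $Z_0(Q\setminus\Omega)$ and $Z_0(Q)$ for the sums over colorings that agree with $\mathfrak c_0$ on $\partial Q$.

**Theorem 2.** *There are $t_0>0$ and series $\eta_0,\eta_1,\eta_+,\eta_-\in t\,\mathbb Q[[t]]$ with the following properties.*

**(a)** *For every polygon $P$, the function $\log(\widetilde Z(P)/2)$ is analytic and bounded in modulus by $|P|$ on $|t|\le t_0$.*

**(b)** *If $P$ is $10m$-regular, then modulo $t^m$,*
$$\log(\widetilde Z(P)/2)\equiv\eta_0|P|+\eta_1\ell(P)+\eta_+k_+(P)+\eta_-k_-(P).$$

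**(c)** *If $\Omega$ is $10m$-regular and at distance at least $10m$ from $\partial Q$, then modulo $t^m$,*
$$\log\frac{Z_0(Q\setminus\Omega)}{Z_0(Q)}\equiv-\eta_0|\Omega|+\eta_1\ell(\Omega)+\eta_-k_+(\Omega)+\eta_+k_-(\Omega).$$

*Proof.* Call a block **flat** for a coloring $\mathfrak c$ if $\mathfrak c-\mathfrak c_0$ is constant on its twelve links, and if this constant, the **phase**, is even when the block carries a bend. The total weight of a flat block is $1$. The weight of any other block is $0$ or a positive power of $t$. Adding a constant to the colors of a block preserves its weight and its flatness, provided that the constant is even when there is a bend.

A **polymer** is a function $\delta$ from the links of $P$ to $\mathbb Z/4$, taken up to adding the constant $2$, such that the closed blocks that are not flat for $\mathfrak c_0+\delta$ form a nonempty connected set. This set is its **support**. If $\delta_1,\dots,\delta_k$ have disjoint supports, then the weight of $\mathfrak c_0+\sum\delta_j$ is the product of the weights of the colorings $\mathfrak c_0+\delta_j$.

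We claim that every coloring $\mathfrak c$ has a unique such decomposition, up to adding $2$. Let $\gamma$ be a component of the union of its non-flat blocks, and let $\gamma'$ be the closed $\frac14$-neighborhood of $\gamma$ in $P$. Since $P$ is a disc, each component of $P\setminus\gamma'$ has connected frontier in $P$. This frontier runs through flat blocks of a single phase. Let $\delta_\gamma$ equal $\mathfrak c-\mathfrak c_0$ on $\gamma$, and extend it to each component by that phase.

If $\gamma'$ meets $\partial P$, then each component that meets $\partial P$ has a frontier point on $\partial P$, so its phase is even. Otherwise only one component meets $\partial P$, and we subtract its phase from $\delta_\gamma$. In both cases $\delta_\gamma$ is a polymer. The function $\mathfrak c-\mathfrak c_0-\sum\delta_\gamma$ is constant on every block, so it is constant, and it is even on the blocks along $\partial P$. Uniqueness holds because a polymer is determined by its restriction to its support, modulo constants.

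Hence $\widetilde Z(P)/2$ is the partition function of a gas of polymers with disjoint supports. A polymer supported on $k$ blocks has weight $0$ or $t^j$ with $j\ge k$. The number of such polymers through a given block is at most exponential in $k$. The cluster expansion [KP] therefore converges on a disc $|t|\le t_0$ that is independent of $P$. Share the term of each cluster equally among its blocks. For small $t_0$, the share of a block is bounded by $1$, which proves (a).

Modulo $t^m$, the share of a block depends only on the shape of $P$ within distance $2m+2$ of its center. In a $10m$-regular polygon this shape is that of a plane, a half-plane, or a single corner. Reflections in the lines $x=2j$ and $y=2j$ preserve the weights. So does the diagonal reflection combined with $a\mapsto3-a$. Thus the shares do not depend on the orientation of the side or corner, and summing them gives (b).

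In (c), only polymers with fewer than $m$ blocks matter. Each lies in a disc that meets at most one boundary component, so the same decomposition applies, with $\delta_\gamma$ normalized to vanish far from $\gamma$. The clusters near $\partial Q$ are the same for the two regions and cancel. A convex corner of $\Omega$ is a reentrant corner of $Q\setminus\Omega$, and conversely. This gives (c). ∎

## 4. Algebraic Preliminaries

We work over $\mathbb Q((t))$, write $\operatorname{val}$ for the $t$-adic valuation, and put $v=-t^2$. Our conventions are those of [Ko], whose $q$ is our $v$. Let $U=U'_v(\widehat{\mathfrak{sl}}_4)$, with generators $e_i,f_i,K_i^{\pm1}$ for $i\in\mathbb Z/4$ and coproduct
$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad\Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i .$$
The four-dimensional modules $V(\zeta)$ and $\overline V(\zeta)$ have bases $u_a$ and $\bar u_a$, for $a\in\mathbb Z/4$, with
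$$e_iu_i=\zeta u_{i-1},\quad f_iu_{i-1}=\zeta^{-1}u_i,\qquad e_i\bar u_{i-1}=\zeta\bar u_i,\quad f_i\bar u_i=\zeta^{-1}\bar u_{i-1}.$$
The other basis vectors are killed by $e_i$ and $f_i$. The element $K_i$ acts by $v$ on $u_{i-1}$ and $\bar u_i$, by $v^{-1}$ on $u_i$ and $\bar u_{i-1}$, and by $1$ otherwise. A direct check shows that the pairings
$$V(\zeta)\otimes\overline V(t^2\zeta)\to\mathbb Q((t)),\qquad\overline V(\zeta)\otimes V(t^2\zeta)\to\mathbb Q((t))\tag{1}$$
that make the two bases dual are $U$-linear.

Let $H_i$ be the irreducible level one module with highest weight $\Lambda_i$ and highest vector $|i\rangle$. Let $D$ be its principal grading, in which $|i\rangle$ has degree $0$ and each $f_l$ has degree $1$. Write $|x|$ for the degree of $x$, and $\widehat H_i$ for the product of the graded pieces. Put
$$A=t^D .$$
The principally specialized character formula gives $\operatorname{Tr}A^4=\prod_{4\nmid k}(1-p^k)^{-1}=\chi$ on each $H_i$. The diagram automorphism $l\mapsto-l$ induces graded isomorphisms $\sigma\colon H_i\to H_{-i}$ with $\sigma^2=1$.

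An **intertwiner with target $Y$** is a $U$-linear map $H_j\to\widehat H_i\otimes Y$. We regard it as a family of infinite matrices indexed by a basis of $Y$. Its **leading term** is the coefficient of $|i\rangle$ in the image of $|j\rangle$. Conjugation by $\zeta^D$ multiplies the parameter of a target $V$ or $\overline V$ by $\zeta$. A product of intertwiners whose entries converge is an intertwiner, and its target is the tensor product of the targets in the same order.

We use the following known results.

**Theorem 3.**

**(a)** ([FR, DJO]) *An intertwiner $H_j\to\widehat H_i\otimes Y$ with finite-dimensional target is determined by its leading term. This term has weight $\Lambda_j-\Lambda_i$ and is killed by $e_l$ for $l\ne i$. There is an intertwiner $\Phi=\sum_a\Phi_a\otimes u_a$ from $H_{i+1}$ to $\widehat H_i\otimes V(1)$ with leading term $u_i$.*

**(b)** ([DO]) *Write $\Phi^\zeta=\zeta^D\Phi\zeta^{-D}$. The leading term of $\Phi\,\Phi^\zeta$ on $H_{i+2}$ is*
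$$\psi(\zeta^4)\,\big(u_i\otimes u_{i+1}+t^2\zeta\,u_{i+1}\otimes u_i\big),\qquad\psi(z)=\frac{(p^5z;p^4)_\infty}{(p^4z;p^4)_\infty}.$$

**(c)** ([Ka, DJO, KMN]) *The upper crystal basis of $H_i$ is orthonormal modulo $v$ for the symmetric form with $\langle i|i\rangle=1$, $K_l^{\mathsf T}=K_l$, and $e_l^{\mathsf T}=v^{-1}f_lK_l$. The map $\Phi$ preserves crystal lattices. Modulo $v$, it is the isomorphism from the crystal of $H_{i+1}$ to that of $H_i\otimes V(1)$ that sends $|i+1\rangle$ to $|i\rangle\otimes u_i$.*

By Gram–Schmidt over $\mathbb Q[[v]]$, we lift the crystal basis to an orthonormal basis of homogeneous weight vectors. All matrices are written in this basis. The map $\sigma$ is orthogonal, so its entries have nonnegative valuation.

**Lemma 2.**

**(a)** $A^2\Phi_a^{\mathsf T}A^{-2}=\sigma\Phi_{3-a}\sigma$.

**(b)** $\operatorname{val}\langle x|\Phi_a|y\rangle\ge\max(0,\,2|x|-2|y|)$.

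**(c)** *Modulo $v$, the map $\Phi$ sends the basis vectors of degree $d>0$ to distinct vectors $x\otimes u_a$ with $|x|<d$.*

**(d)** $\sum_a\Phi_a^{\mathsf T}\Phi_a=\beta^{-2}$ *for a scalar $\beta\in1+v\,\mathbb Q[[v]]$ that is the same on every $H_i$.*

*Proof.* Transposing the intertwining relations shows that $\sum\Phi_a^{\mathsf T}\otimes\bar u_a$ is an intertwiner with target $\overline V(t^{-2})$. So both sides of (a) are components of intertwiners with target $\overline V(1)$. Their leading terms agree, which proves (a). Part (b) follows from (a) and the integrality of $\Phi$.

A crystal element of degree $d>0$ in $H_{i+1}$ is obtained from $\tilde f_{i+1}|i+1\rangle$ by $d-1$ further lowering operators. Since $\tilde f_{i+1}(|i\rangle\otimes u_i)=|i\rangle\otimes u_{i+1}$, part (c) follows.

The sum in (d) converges by (b). By (1) it is an intertwiner with trivial target, so it is a scalar. This scalar is $1$ modulo $v$. It does not depend on $i$ because the definitions are invariant under rotation of the Dynkin diagram. ∎

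Define
$$F_a=\beta A^{-1}\Phi_aA,\qquad G_a=F_a^{\mathsf T}=\sigma F_{3-a}\sigma .$$
These are components of intertwiners $H_{i+1}\to\widehat H_i\otimes V(t^{-1})$ and $H_i\to\widehat H_{i+1}\otimes\overline V(t^{-1})$. Lemma 2 gives
$$\operatorname{val}\langle x|F_a|y\rangle\ge\big||x|-|y|\big|,\qquad F_a\equiv\delta_{ai}\,|i\rangle\langle i+1|\pmod t,\tag{2}$$
and the transposed statements for $G_a$. It also gives
$$\sum_aG_aA^2F_a=A^2=\sum_aF_aA^2G_a.\tag{3}$$

**Lemma 3.** *Let each $X_j$ be some $F_a$ or $G_a$, and suppose that every sum of consecutive exponents $s_j$ is at least $-1$. Then the sums defining the entries of $X_1A^{s_1}X_2\cdots A^{s_{k-1}}X_k$ converge unconditionally. So does $\operatorname{Tr}(X_1A^{s_1}\cdots X_kA^{s_k})$, if the condition holds cyclically and $\sum s_j>0$.*

*Proof.* A term with successive degrees $d_0,\dots,d_k$ has valuation at least $\sum|d_j-d_{j-1}|+\sum s_jd_j$. Write each $d_j$ as the number of levels $h\ge1$ with $d_j\ge h$. At a level above the two end degrees, each maximal run of indices with $d_j\ge h$ contributes at least $2-1$. In a trace, the same holds at every level, except that a run filling the whole circle contributes $\sum s_j>0$. So the valuation tends to infinity with $\max d_j$. ∎

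## 5. The Tile Relation

The next identity moves a path of vertex operators across one tile. It plays the role that the Yang–Baxter exchange relation plays for a model of crossing lines.

**Theorem 4 (Tile relation).** *For all colors $a$ and $b$,*
$$\kappa\,F_aA^{-1}F_b=\sum_{c,d}w(a,b,c,d)\,A^{-1}G_dAG_cA^{-1}.\tag{4}$$

*Proof.* Suppose that the colors $l-1$ and $l$ occupy positions $j<j'$ among four distinct arguments of $w$. Exchanging them multiplies $w$ by $t^{2-(j'-j)}$.

Consider the vector $\sum w(a_0,\dots,a_3)\,u_{a_0}\otimes\dots\otimes u_{a_3}$ in $V(\zeta_0)\otimes\dots\otimes V(\zeta_3)$. By the coproduct formulas, it is killed by $e_l$ and $f_l$ if every such exchange multiplies the coefficient by $-v\zeta_{j'}/\zeta_j$. So it is invariant when $\zeta_j=t^{-j}$. Contracting its last two factors by (1), we find that
$$\bar u_d\otimes\bar u_c\longmapsto\sum_{a,b}w(a,b,c,d)\,u_a\otimes u_b$$
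is a $U$-linear map $\overline V(t^{-1})\otimes\overline V(1)\to V(1)\otimes V(t^{-1})$.

It follows that $(AF_aA^{-1})F_b$ and $\sum_{c,d}w(a,b,c,d)\,G_d(AG_cA^{-1})$ are components of two intertwiners $H_{i+2}\to\widehat H_i\otimes V(1)\otimes V(t^{-1})$. Their leading terms lie in the span of $u_i\otimes u_{i+1}$ and $u_{i+1}\otimes u_i$ and are killed by $e_{i+1}$. So the two intertwiners are proportional.

By Theorem 3(b) and its image under $\sigma$, the coefficients of $u_i\otimes u_{i+1}$ in their leading terms are $\beta^2\psi(p^{-1})$ and $\beta^2\psi(p)(1+t\cdot t^3)$. The ratio of the second to the first is $(1+p)\psi(p)/\psi(p^{-1})=\kappa$. ∎

Multiply (4) on the left by $A^{-1}G_aA^2$ and sum over $a$. By (3),
$$\kappa\,F_b=\sum_{a,c,d}w(a,b,c,d)\,A^{-1}G_aAG_dAG_cA^{-1}.\tag{5}$$
Multiply (5) by $A$ on the left and by $A^2G_bA$ on the right, and sum over $b$. This gives
$$\kappa\,A^4=\sum_{a,b,c,d}w(a,b,c,d)\,G_aAG_dAG_cAG_bA.\tag{6}$$
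Conjugation by $\sigma$ gives versions of (4)–(6) with the roles of $F$ and $G$ exchanged.

Let $\Omega$ be a union of tiles that is a disc and has no two consecutive reentrant corners. Let $\varepsilon$ be a coloring of $\partial\Omega$. Go around $\partial\Omega$ counterclockwise and write, from left to right:

- $F_a$ for a link of color $a$ along which the height increases by $1$;
- $G_a$ for a link of color $a$ along which the height decreases by $1$;
- $A$ for a left turn and $A^{-1}$ for a right turn.

Let $W_\Omega(\varepsilon)$ be the trace of this product. It converges by Lemma 3. For a rectangle $Q$, it follows from (2) that
$$\operatorname{val}W_Q(\varepsilon)\ge\#\{\text{links of }\partial Q\text{ on which }\varepsilon\ne\mathfrak c_0\}.\tag{7}$$
Define $Z_W(Q)$ and $Z_W(Q\setminus\Omega)$ like $Z_0$, but with the colors on $\partial Q$ summed against the weight $W_Q$.

The heights along a side of a block are $0,3,0$ if the side is vertical and $0,1,0$ if it is horizontal. Put $\epsilon_a=1$ for even $a$ and $\epsilon_a=0$ for odd $a$. The bends on these two kinds of sides give the following symmetric matrices on $H_0$:
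$$S=\sum_at^{2\epsilon_a}G_aF_a,\qquad S'=\sum_at^{2-2\epsilon_a}F_aG_a=\sigma S\sigma .$$

**Theorem 5.** *Let $\Omega$ be a rectangular or L-shaped polygon in the interior of $Q$. Suppose that its $j$th side has length $2\ell_j$ and is followed by a turn through $s_j\pi/2$. Then*
$$Z_W(Q)=\kappa^{|Q|}\chi,\qquad Z_W(Q\setminus\Omega)=\kappa^{|Q|-|\Omega|}\operatorname{Tr}\prod_jS_j^{\ell_j}A^{s_j},$$
*where $S_j$ is $S$ for a vertical side and $S'$ for a horizontal side.*

*Proof.* Suppose that $\Omega'$ is obtained from $\Omega$ by attaching a tile along two adjacent links or along one link, and that both traces are defined. By (4) or (5), $\kappa W_\Omega$ is the sum, over the colors of the new links, of $W_{\Omega'}$ times the weight of the tile.

We can pass from $\Omega$ to $Q$ by such steps. First fill the notch of $\Omega$ row by row. Then add whole rows and columns, starting each at one end. No intermediate shape has two consecutive reentrant corners. Hence the partition function of $Q\setminus\Omega$ with colors $\varepsilon$ on $\partial\Omega$ and weight $W_Q$ on $\partial Q$ is $\kappa^{|Q|-|\Omega|}W_\Omega(\varepsilon)$. Summing against the weights of the bends gives the second formula. For the first, start from a single tile and use (6). ∎

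## 6. The Boundary State

For $B\in\widehat H_0$, write $B_d$ for its component of degree $d$.

**Theorem 6.** *There is a vector $B\in\widehat H_0$ with $B_0=|0\rangle$, $\operatorname{val}B_d\ge d$, and $SB=S'B=\lambda B$. The series $\Gamma(\tau)=B^{\mathsf T}\tau^{D/4}B$ is given by*
$$\log\Gamma(\tau)=\sum_{m\ge1}\frac1m\left(\frac{1+p^m}{1+p^{2m}}\cdot\frac{(p^2\tau)^m}{1-(p^2\tau)^m}-\frac1{1+p^{4m}}\cdot\frac{(p^2\tau)^{2m}}{1-(p^2\tau)^{2m}}\right).\tag{8}$$

The vector $B$ is a Gaussian in the Heisenberg generators. Let $a_j(k)$, for $j=1,2,3$, be the Drinfeld generators of [Ko]. Put $[k]=(v^k-v^{-k})/(v-v^{-1})$ and $b_j(k)=kv^{|k|/2}a_j(k)/[k]$. For $k>0$, the operator $b_j(-k)$ has degree $4k$, and the nonzero commutators are
$$[b_j(k),b_l(-k)]=k\,\mathsf C_{jl},\qquad\mathsf C_{jj}=1+v^{2k},\quad\mathsf C_{j,j\pm1}=-v^k,\quad\mathsf C_{13}=\mathsf C_{31}=0 .$$
For triples $x$ and $y$ attached to the mode $k$, write $(x,y)=x^{\mathsf T}\mathsf C^{-1}y$. Let $\theta_k$ be $1$ for even $k$ and $0$ for odd $k$, and set
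$$\mu_j=\theta_k(1-v^k)+\delta_{j2}(-v^2)^k,\qquad\nu_j=\theta_k(1-v^k)-\delta_{j2}(-v^{-2})^k .$$
Define a vector $B$ and a linear functional $B'$ by
$$B=\exp\Big(-\sum_{k>0}\tfrac1k\big(\tfrac12v^{10k}(b(-k),b(-k))+v^{5k}(\mu,b(-k))\big)\Big)|0\rangle,$$
$$B'=\langle0|\exp\Big(-\sum_{k>0}\tfrac1k\big(\tfrac12v^{-2k}(b(k),b(k))-v^{-k}(\nu,b(k))\big)\Big).$$
These are the boundary states of [FK], with the parameters $n=4$, $L=0$, $M=2$, $r=-1$, $i=0$ of that paper.

The automorphism $\sigma$ acts on the Drinfeld generators by $j\mapsto4-j$. Indeed, this substitution has the required effect on $e_j$ and $f_j$ for $j\neq0$. By the relations in [Ko, §2.2],
$$e_0=-[f_3,[f_1,x_2^-(1)]_{v^{-1}}]_{v^{-1}}(K_1K_2K_3)^{-1},$$
which is symmetric in $1$ and $3$, and the same holds for $f_0$. Since $\mu_1=\mu_3$, we have $\sigma B=B$.

Put
$$\varphi(z)=\frac{(p^5z^2;p^8)_\infty\,(-p^4z;p^4)_\infty}{(p^8z^2;p^8)_\infty\,(-p^2z;p^4)_\infty}.$$
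Using $(-x;p^4)_\infty=(x^2;p^8)_\infty/(x;p^4)_\infty$, one finds that $\lambda=\varphi(p)/\varphi(p^{-1})$. Call $Y\in\widehat H_0$ **reflecting** if, for every color $a$ and every basis vector $x$ of $H_3$, the Laurent series
$$\Theta(\zeta)=\varphi(\zeta^{-4})^{-1}\langle x|\Phi_a^\zeta|Y\rangle$$
in $\zeta^{-1}$ satisfies
$$\Theta(\zeta)=\zeta^{2\epsilon_a}\Theta(\zeta^{-1})\tag{9}$$
coefficient by coefficient. In that case $\Theta$ is a Laurent polynomial.

**Lemma 4 (Reflection relation).** *The vectors $B$ and $\sigma B'^{\mathsf T}$ are reflecting.*

This is the result of [FK] in the form that we need. The Appendix contains a proof. The next lemma supplies an estimate that is not visible in the Gaussian formula.

**Lemma 5.** *There is at most one reflecting vector $Y$ with $Y_0=|0\rangle$, and it satisfies $\operatorname{val}Y_d\ge d$.*

*Proof.* Let $d>0$, and assume the estimate in degrees below $d$. Fix $a$ and $x$ with $|x|<d$, and put $j_0=|x|-d<0$. The coefficient of $\zeta^j$ in $\langle x|\Phi_a^\zeta|Y\rangle$ is $h_j=\langle x|\Phi_a|Y_{|x|-j}\rangle$. For $j>j_0$, Lemma 2(b) gives
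$$\operatorname{val}h_j\ge|x|-j+\max(0,2j)=|x|+|j| .$$
Write $\varphi(\zeta^{-4})^{-1}=\sum_{l\ge0}\varphi_l\zeta^{-l}$. Then $\varphi_0=1$ and $\operatorname{val}\varphi_l\ge2l$. So the coefficients $\Theta_j=\sum_l\varphi_lh_{j+l}$ of $\Theta$ also have valuation at least $|x|+|j|$ for $j>j_0$. By (9),
$$h_{j_0}=\Theta_{2\epsilon_a-j_0}-\sum_{l>0}\varphi_lh_{j_0+l}.$$
The right side involves only components of $Y$ of degree below $d$, and its valuation is at least $|x|+|j_0|=d$.

By Lemma 2(c), the map that sends $Y_d$ to the family of all $\langle x|\Phi_a|Y_d\rangle$ with $|x|<d$ is integral and is injective modulo $v$. So $Y_d$ is determined, and $\operatorname{val}Y_d\ge d$. ∎

**Lemma 6.** *The logarithm of $B'\tau^{D/4}B$ is the right side of (8).*

This Gaussian computation is also in the Appendix.

*Proof of Theorem 6.* Lemmas 4 and 5 give the estimate on $B$. They also give $\sigma B'^{\mathsf T}=B$, so $B'=B^{\mathsf T}$. Formula (8) now follows from Lemma 6.

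Each entry of $\Phi_a^\zeta B$ is a Laurent polynomial times $\varphi(\zeta^{-4})$. It therefore converges at $\zeta=t^{\pm1}$, and (9) yields
$$t^{2\epsilon_a}A^{-1}\Phi_aAB=\lambda\,A\Phi_aA^{-1}B .$$
Apply $\beta G_a$ and sum over $a$. By Lemma 2(d),
$$SB=\lambda\beta^2A\sum_a\Phi_a^{\mathsf T}\big(\Phi_aA^{-1}B\big)=\lambda B .$$
The last step rearranges a double series with terms $\langle x|\Phi_a|y\rangle\langle x|\Phi_a|t^{-d}B_d\rangle$, where $y$ is fixed. These terms tend to $0$ as $|x|\to\infty$, uniformly in $d$, by Lemma 2(b). For fixed $x$ they tend to $0$ as $d\to\infty$, by the convergence at $\zeta=t$. So the rearrangement is valid. Finally, $S'B=\sigma S\sigma B=\lambda B$. ∎

## 7. Product Formulas for the Free Energies

*Proof of Theorem 1.* Fix $m$. Let $\Omega$ be a rectangular or L-shaped polygon, and let $\Omega$ and $Q$ be as in Theorem 2(c). All congruences below are modulo $t^m$.

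**Step 1: the trace.** Put $\Pi=BB^{\mathsf T}/\Gamma(1)$ and $T_j=\lambda^{-1}S_j-\Pi$. Since $S_j$ is symmetric, Theorem 6 gives $T_j\Pi=\Pi T_j=0$. Hence $S_j^{\ell}=\lambda^\ell(\Pi+T_j^\ell)$ for $\ell\ge1$. By (2) and the estimate on $B$,
$$\operatorname{val}\langle x|T_j|y\rangle\ge\max\big(1,\big||x|-|y|\big|\big),\qquad\operatorname{val}\langle x|\Pi|y\rangle\ge|x|+|y| .$$
So $A^{\pm1/2}T_jA^{\mp1/2}$ is divisible by $t^{1/2}$, and $A^{\pm1/2}\Pi A^{\mp1/2}$ is integral.

In the trace of Theorem 5 there is at most one factor $A^{-1}$. We absorb it by writing
$$A\,XA^{-1}X'A=A^{1/2}\,(A^{1/2}XA^{-1/2})\,(A^{-1/2}X'A^{1/2})\,A^{1/2}.$$
Every $\ell_j$ is at least $5m$, so all terms that contain some $T_j^{\ell_j}$ vanish modulo $t^m$. Since $B^{\mathsf T}A^sB=\Gamma(p^s)$, we obtain
$$\frac{Z_W(Q\setminus\Omega)}{Z_W(Q)}\equiv\frac{\lambda^{\ell(\Omega)}}{\kappa^{|\Omega|}\chi}\left(\frac{\Gamma(p)}{\Gamma(1)}\right)^{k_+(\Omega)}\left(\frac{\Gamma(p^{-1})}{\Gamma(1)}\right)^{k_-(\Omega)}.\tag{10}$$

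**Step 2: removing the weight $W_Q$.** We claim that
$$Z_W(Q\setminus\Omega)\,Z_0(Q)\equiv Z_0(Q\setminus\Omega)\,Z_W(Q).\tag{11}$$
Each side is a sum over pairs of colorings. Consider a pair whose weight has valuation less than $m$. By (7), the non-flat blocks of the two colorings and the links of $\partial Q$ that differ from $\mathfrak c_0$ number fewer than $m$ in all.

Fix $m$ disjoint concentric rectangular rings of blocks in $Q$ that surround $\Omega$ without touching it. At least one of these rings is flat for both colorings. Take the innermost such ring. It is joined to $\partial Q$ by at least $m$ disjoint columns of blocks. One of these columns is flat for both colorings and ends on links with the ground color. So the ring has phase $0$ in both colorings.

Exchange the two colorings outside this ring. The exchange preserves the product of the weights and the choice of ring. It is therefore a bijection between the terms of valuation less than $m$ on the two sides of (11).

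**Step 3: comparison.** By (11), the logarithm of the right side of (10) is congruent to the expression in Theorem 2(c). Let $\Omega$ run over large rectangles of $M\times N$ blocks. The functions $MN$, $M+N$, and $1$ are linearly independent, and $m$ is arbitrary. Hence
$$e^{\eta_0}=\kappa,\qquad e^{\eta_1}=\lambda,\qquad e^{\eta_-}=\chi^{-1/4}\,\Gamma(p)/\Gamma(1).$$
An L-shaped hole has $k_+=5$ and $k_-=1$, and it gives
$$e^{\eta_+}=\chi^{1/4}\,\Gamma(p^{-1})/\Gamma(1).$$

**Step 4: the products.** In (8), write $X$ for the power of $p$ given by the summation index. The summands for $\log(\Gamma(p^{-1})/\Gamma(1))$ and $\log(\Gamma(p)/\Gamma(1))$ simplify to
$$\frac{X+X^5+X^6}{1-X^8}\qquad\text{and}\qquad\frac1{1+X^2}\left(\frac{X^4}{(1+X^4)(1-X^6)}-\frac{X^2}{1-X^3}\right).$$
Thus $e^{\eta_\pm}=C_\pm$. Lemma 1 and Theorem 2(b) now show that $t^m$ divides $\mathcal E$. By Theorem 2(a), $\mathcal E$ is analytic and bounded by $C|P|$ on $|t|\le t_0$. The Schwarz lemma gives the stated bound. ∎

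## 8. Further Questions

The products in Theorem 1 converge for all $0<q<1$, but our control of the limit uses a cluster expansion and requires $q$ to be small. Extending it to every $n>2$ appears to need a mixing estimate for the model with bends.

The states in [FK] depend on a continuous parameter $r$. Values other than $-1$ correspond to giving black and red bends different weights. The overlap in Lemma 6 can be computed for any two values of $r$. However, the two ground states then have different weights, so Section 3 would have to be changed.

## Appendix. Proofs from §6

*Proof of Lemma 4.* We follow the symmetrization argument of [FK]. Put $b_4(k)=-\sum_{j=1}^3\frac{[jk]}{[4k]}b_j(k)$. For $1\le j\le4$, let $X_j=X_j^-X_j^+$, where
$$X_j^-(z)=\exp\Big(-\sum_{k>0}b_j(-k)\frac{z^k}k\Big),\qquad X_j^+(z)=\exp\Big(\sum_{k>0}b_j(k)\frac{z^{-k}}k\Big).$$
On $H_{i+1}$, with $0\le i,a\le3$, define $\Phi_a(z)$ by $\Phi_a^\zeta=\zeta^{i-a}\Phi_a(\zeta^4)$. In the realization of [FJ] and [Ko, Theorem 3.3], with the signs of the lattice cocycle suppressed,
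$$f_j=\oint\frac{dz}{2\pi\mathrm i}\,X_j(z)\,e^{-\alpha_j}z^{-\alpha_j},\qquad\Phi_3(z)=X_4(v^5z)\,e^{\bar\Lambda_3}(v^5z)^{\bar\Lambda_3+(3-i)/4},$$
and $\Phi_{a-1}(z)=\Phi_a(z)f_a-vf_a\Phi_a(z)$ for $a=1,2,3$.

Put $z_4=z$, and let $\operatorname{CT}$ denote the constant term in $z_{a+1},\dots,z_3$ after expansion in powers of $v$. Consider vectors of $H_0$ of $\mathfrak{sl}_4$-weight $0$. On them, up to a constant and a shift of the weight, normal ordering gives
$$\Phi_a(z)=\operatorname{CT}\ \frac{z_{a+1}}z\prod_{j=a+1}^3\frac1{(1-vz_j/z_{j+1})(1-vz_{j+1}/z_j)}\ :\!\prod_{j=a+1}^4X_j(v^5z_j)\!:\,.\tag{12}$$
On the vectors of $H_1$ that $\Phi_a$ sends to weight $0$, the same formula holds without the factor $z_{a+1}/z$, which the zero modes cancel.

Call a series **symmetric** if it is invariant under the inversion of each variable separately. An example is
$$\Delta(x,y)=(1-vx/y)(1-vy/x)(1-vxy)(1-v/(xy)).$$

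*The vector $B$.* We have $b_j(k)B=-(v^{10k}b_j(-k)+v^{5k}\mu_j)B$ for $j\le3$. The Baker–Campbell–Hausdorff formula then gives $X_j^+(v^5z)B=g_j(z)X_j^-(v^5/z)B$, where
$$g_1=g_3=1-z^{-2},\qquad g_2=(1-z^{-2})(1+v^2/z),\qquad g_4=\varphi(1/z).$$
By (12), each entry of $\varphi(1/z)^{-1}\Phi_a(z)B$ is the constant term of a symmetric Laurent polynomial times
$$\frac{z_{a+1}}z\prod_{j=a+1}^3\frac{g_j(z_j)(1-vz_jz_{j+1})}{\Delta(z_j,z_{j+1})}.$$
Take the constant terms in the order $z_{a+1},\dots,z_3$. The average of $x(1-\rho/x)(1-x^{-2})(1-vxy)$ over $x\leftrightarrow1/x$ is
$$-\tfrac v2\,(x-x^{-1})^2\,y\,\big(1-\rho/(vy)\big).$$
So, up to symmetric factors, each step replaces $z_j(1-\rho/z_j)$ by $z_{j+1}(1-v^{-1}\rho/z_{j+1})$. We start with $\rho=0$, and the factor $g_2$, if present, sets $\rho=-v^2$. Hence $\varphi(1/z)^{-1}\Phi_a(z)B$ is symmetric for $a=2,3$, and it is $1+1/z$ times a symmetric series for $a=0,1$. Multiplying by $\zeta^{3-a}$, with $z=\zeta^4$, gives (9).

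*The functional $B'$.* Define $B'_r$ by replacing $(-v^{-2})^k$ by $(rv^{-2})^k$ in $\nu$, and expand everything in powers of the indeterminate $r$. Define $\varphi_r$ by replacing $-p^4z$ and $-p^2z$ in $\varphi$ by $rp^4z$ and $rp^2z$. Then $B'_rX_j^-(vz)=g'_j(z)B'_rX_j^+(v/z)$, where
$$g'_1=g'_3=1-z^2,\qquad g_2'=\frac{1-z^2}{1-rv^{-2}z},\qquad g'_4=(1-rz)\varphi_r(z).$$
Each entry of $g'_4(z)^{-1}B'_r\Phi_a(v^{-4}z)$ is the constant term of a symmetric Laurent polynomial times
$$\prod_{j=a+1}^3\frac{g'_j(z_j)\big(1-v/(z_jz_{j+1})\big)}{\Delta(z_j,z_{j+1})}.$$
The average of $(1-x^2)(1-v/(xy))/(1-\rho x)$ over $x\leftrightarrow1/x$ is
$$-\frac{(x-x^{-1})^2\,(1-v\rho/y)}{2(1-\rho x)(1-\rho/x)}.$$
So, up to symmetric factors, each step replaces $(1-\rho z_j)^{-1}$ by $(1-v\rho z_{j+1})^{-1}$. It follows that $\varphi_r(z)^{-1}B'_r\Phi_a(v^{-4}z)$ is symmetric for $a=0,1$, and that it becomes symmetric after division by $1-rz$ for $a=2,3$. The coefficient of each power of $z$ is a polynomial in $r$, so we may set $r=-1$. By Lemma 2(a),
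$$\langle x|\Phi_a^\zeta|\sigma B'^{\mathsf T}\rangle=(t^2\zeta)^{3-a}\,B'\,\Phi_{3-a}(v^{-4}\zeta^{-4})\,\sigma x ,$$
and (9) follows as before. ∎

*Proof of Lemma 6.* For a single oscillator with $[\mathsf a,\mathsf a^\dagger]=1$,
$$\langle0|e^{\frac12x'\mathsf a^2+y'\mathsf a}\,e^{\frac12x\mathsf a^{\dagger2}+y\mathsf a^\dagger}|0\rangle=(1-xx')^{-1/2}\exp\frac{yy'+\frac12x'y^2+\frac12xy'^2}{1-xx'}.$$
Put $s=v^k$ and $Y=(p^2\tau)^k$. The three oscillators of mode $k$ contribute
$$-\tfrac32\log(1-Y^2)-\frac{Y(\mu,\nu)+\frac12Y^2\big((\mu,\mu)+(\nu,\nu)\big)}{k(1-Y^2)}\tag{13}$$
to the logarithm. For $\mathbf 1=(1,1,1)$ and $\mathbf e=(0,1,0)$, inverting $\mathsf C$ gives
$$(\mathbf e,\mathbf e)=\frac{1+s^2}{1+s^4},\qquad(\mathbf 1,\mathbf e)=\frac{(1+s)^2}{1+s^4},\qquad(\mathbf 1,\mathbf 1)=\frac{3+4s+3s^2}{1+s^4}.$$
So (13) equals
$$-\tfrac32\log(1-Y^2)+\frac{1+s^2}{1+s^4}\cdot\frac{Y-\frac12(s^4+s^{-4})Y^2}{k(1-Y^2)}-\frac{\theta_kY}{k(1-Y)}\Big(3+\frac{1-s^4}{1+s^4}-s^{-2}-s^{-1}-s\Big).$$
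After summation over $k$, the constant $3$ in the last term cancels the logarithms. Put $k=m$ in the second term and $k=2m$ in the third, and write $X=p^m$ and $u=(p^2\tau)^m$. The identity
$$X^{-2}+X^{-1}+X-\frac{1-X^4}{1+X^4}-\frac{(1+X)(X^2+X^{-2})}{1+X^2}=\frac{2(1+X)}{1+X^2}-\frac2{1+X^4}$$
shows that the $m$th summand is
$$\frac1m\left(\frac{1+X}{1+X^2}\cdot\frac u{1-u}-\frac1{1+X^4}\cdot\frac{u^2}{1-u^2}\right).$$
This is the summand in (8). ∎
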